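\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[table]{xcolor}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\RP}{RP}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sh}{\cellcolor{lightgray}}

\title{Latin squares with three equal largest disjoint subsquares:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A latin square of order $n$ realizes a partition $(h_1\dots h_k)$ of $n$ if
it contains pairwise disjoint subsquares of orders $h_1,\dots,h_k$. Colbourn
conjectured, and Kemp and Lefevre proved, that such a square exists whenever
the three largest parts are equal. We give a short proof whose only outside
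ingredient is Hilton's theorem on outline squares. One circulant
construction realizes every partition with largest part at most $n/6$,
whether or not any parts are equal, and one induction step deals with the
remaining cases.
\end{abstract}

\section{Preliminaries}

Write $[n]=\{1,\dots,n\}$. An $n\times n$ array is a \emph{latin square} of
order $n$ if its rows and columns are all permutations of one set of $n$
symbols. A subarray with the same property is a \emph{subsquare}, and two
subsquares are \emph{disjoint} when no row, column or symbol is used by both.

Let $P=(h_1\dots h_k)$ be a partition of $n$. We always list the parts so
that $h_1\ge\dots\ge h_k\ge1$, and we use exponents for repeated parts. A
latin square of order $n$ that contains pairwise disjoint subsquares of
orders $h_1,\dots,h_k$ is called a \emph{realization} of $P$, or an
$\RP(h_1\dots h_k)$. Figure~\ref{fig:example} gives an example.

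\begin{figure}[h]
\[
\begin{array}{|c|c|c|c|c|}\hline
\sh1&\sh2&4&5&3\\\hline
\sh2&\sh1&5&3&4\\\hline
4&5&\sh3&1&2\\\hline
5&3&2&\sh4&1\\\hline
3&4&1&2&\sh5\\\hline
\end{array}
\]
\caption{An $\RP(2^11^3)$.}\label{fig:example}
\end{figure}

The question of which partitions have realizations goes back to Fuchs (see
\cite{KD}). It has been answered for at most four parts by Heinrich
\cite{Hei4} and for five parts by Kemp \cite{Kemp5}. Partitions with a single
part size were settled by D\'enes and P\'asztor \cite{DP}, and those with two
sizes by Heinrich \cite{Hei2} and Kuhl and Schroeder \cite{KS}. Our subject
is the following theorem, which was conjectured by Colbourn
\cite[Conjecture~1.8]{Col}.

\begin{theorem}[Kemp and Lefevre \cite{KL}]\label{thm:main}
If $k\ge3$ and $h_1=h_2=h_3\ge h_4\ge\dots\ge h_k$, then an
$\RP(h_1\dots h_k)$ exists.
\end{theorem}

The proof in \cite{KL} starts from a circulant construction that needs one
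part to be at least twice as large as every other, and needs the other parts
to have odd sum. The large subsquare is then cut into three. To reach the
theorem, that paper adds a second system of trades for even sums, a lemma
that enlarges the three subsquares, and quadratic estimates for choosing the
parameters. It finishes by induction, using the classification for at most
two part sizes. Kemp \cite{Kemp26} has since given a separate circulant
square for even sums, which still needs the large part.

We keep the plan of \cite{KL}, a circulant construction followed by
induction, but change the construction so that it needs neither a large part
nor a parity condition. The even case, the enlargement lemma, the estimates
and the earlier classifications then all become unnecessary.

We first fix some notation. An array is identified with its (row, column,
symbol) triples. The \emph{projections} of a triple $(x,y,z)$ are $(x,y,*)$,
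$(x,*,z)$ and $(*,y,z)$. Thus a \emph{partial latin square} is a set of
triples in which no projection occurs twice. Triples in a multiset are always
counted with multiplicity.

\begin{definition}
An \emph{outline square} associated to $P=(h_1\dots h_k)$ is a multiset $O$
of triples from $[k]^3$ such that, for all $i,j\in[k]$, each of $(i,j,*)$,
$(i,*,j)$ and $(*,i,j)$ is a projection of exactly $h_ih_j$ triples of $O$.
It \emph{respects} $P$ if it contains $h_i^2$ copies of $(i,i,i)$ for every
$i\in[k]$.
\end{definition}

Split $[n]$ into consecutive intervals of lengths $h_1,\dots,h_k$. In a latin
square on $[n]$, replace every row, column and symbol by the index of its
interval. The result is an outline square, the \emph{reduction} of the latin
square modulo $P$. Hilton showed that this process can be undone.

\begin{theorem}[Hilton \cite{Hil}]\label{thm:hilton}
For any partition $P$ of $n$, every outline square associated to $P$ is the
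reduction modulo $P$ of a latin square of order $n$.
\end{theorem}

We use this through a standard consequence (see \cite{KMS}).

\begin{corollary}\label{cor:outline}
A partition $P$ has a realization if and only if some outline square
respects $P$.
\end{corollary}
\begin{proof}
The reduction of a latin square contains $h_i^2$ copies of $(i,i,i)$ exactly
when the rows, columns and symbols of the $i$th interval form a subsquare.
Any realization can be brought into this form by permuting its rows, columns
and symbols, and Theorem~\ref{thm:hilton} gives the converse.
\end{proof}

Section~\ref{sec:circ} realizes all partitions with $n\ge6h_1$, and
Section~\ref{sec:freq} deduces Theorem~\ref{thm:main}.

\section{Circulant construction}\label{sec:circ}

We begin with a partial latin square on $\Z_t$ in which the symbol in a cell
near the main diagonal depends only on the sum of the row and the column, and
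is their midpoint when that sum is even. For odd $t$ it is part of the
familiar square $(x+y)/2$ used in \cite{KL}. Rounding down makes the same
formula work for even $t$.

\begin{lemma}\label{lem:band}
Let $t\ge2$, and let $D$ be a set of at most $t-1$ consecutive integers. For
$u\in\Z$ put
\[
f(u)=\begin{cases}
u/2&\text{if $u$ is even,}\\
\lfloor (u+t)/2\rfloor&\text{if $u$ is odd.}
\end{cases}
\]
Let $L$ be the set of triples $(x,y,f(x+y))$, read modulo $t$, where
$x,y\in\Z$ and $y-x\in D$. Then $L$ is a partial latin square on $\Z_t$ in
which every row, column and symbol lies in exactly $|D|$ triples.
\end{lemma}
\begin{proof}
Since $f(u+2)=f(u)+1$, the triples arising from a difference $d\in D$ are
$(x,\,x+d,\,x+f(d))$ for $x\in\Z_t$. They use every row, column and symbol
once, and different elements of $D$ give different cells.

The symbols in row $x$ are the values of $f$ on $2x+D$, and those in column
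$y$ are its values on $2y-D$. So it is enough to show that
$f(u)\not\equiv f(v)\pmod t$ whenever $0<|v-u|\le t-2$. If $u$ and $v$ have
the same parity, this holds because $f(v)-f(u)=(v-u)/2$. Otherwise we may
take $u$ even and $v$ odd, and then $f(v)-f(u)=\lfloor(v-u+t)/2\rfloor$ lies
between $1$ and $t-1$.
\end{proof}

The subsquares will be created by trades on four cells, called $A,B,C,E$
below. The cells $B,C,E$ are taken from \cite[Lemma~2.1]{KL}, where they are
completed to a rectangle. Two opposite corners of that rectangle generally
hold different symbols, and the large part is there to overwrite both with a
common symbol. We instead move the fourth corner within its diagonal block,
to a cell $A$ that already holds the same symbol as $E$. The four cells still
form a rectangle in the outline square, which is all that a trade requires.
See Figure~\ref{fig:trade}.

\begin{figure}[ht]
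\[
\arraycolsep=4pt
\begin{array}{|ccc|ccc|ccc|ccc|}\hline
1&7&2&8&3&9&\cdot&4&11&5&12&6\\
7&2&8&3&9&4&10&\cdot&5&12&6&1\\
2&8&3&9&\sh4&10&5&\sh11&\cdot&6&1&7\\\hline
8&3&9&4&10&5&11&\sh6&12&\cdot&7&2\\
3&9&4&10&5&\sh11&6&12&7&1&\cdot&8\\
9&4&10&5&11&6&12&7&1&8&2&\cdot\\\hline
\cdot&10&5&11&6&12&7&1&8&2&9&3\\
4&\cdot&11&6&12&7&1&8&2&9&3&10\\
11&5&\cdot&12&7&1&8&2&9&3&10&4\\\hline
5&12&6&\cdot&1&8&2&9&3&10&4&11\\
12&6&1&7&\cdot&2&9&3&10&4&11&5\\
6&1&7&2&8&\cdot&3&10&4&11&5&12\\\hline
\end{array}
\]
\caption{The partial latin square $L$ used for $P=(3^41^1)$, with $t=12$ and
$D=\{-5,\dots,5\}$. One trade uses the shaded cells $A=(5,6)$, $B=(4,8)$,
$C=(3,5)$ and $E=(3,8)$.}\label{fig:trade}
\end{figure}

\begin{theorem}\label{thm:circ}
Let $P=(h_1\dots h_k)$ be a partition of $n$. If $n\ge4h_1+2h_k-1$, then $P$
has a realization.
\end{theorem}
\begin{proof}
Let $t=n-h_k$. As $t-h_k\ge4h_1-1$, there is a set $D$ of $t-h_k$ consecutive
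integers containing every integer $d$ with $|d|<2h_1$. Take $L$ from
Lemma~\ref{lem:band}. Cut the cycle $\Z_t$ into arcs $H_1,\dots,H_{k-1}$ with
$|H_i|=h_i$, and write $\bar x=i$ when $x\in H_i$.

\medskip\noindent\emph{An outline square.}
As in \cite{Kemp26}, one part is used to supply whatever $L$ lacks. Let $O$
consist of
\begin{itemize}
\item a triple $(\bar x,\bar y,\bar z)$ for each $(x,y,z)\in L$;
\item a triple $(\bar x,\bar y,k)$, $(\bar x,k,\bar y)$ or
$(k,\bar x,\bar y)$, respectively, for each $(x,y,*)$, $(x,*,y)$ or $(*,x,y)$
with $x,y\in\Z_t$ that is not a projection of a triple of $L$;
\item $h_k^2$ copies of $(k,k,k)$.
\end{itemize}
Let $i,j<k$. The projection $(i,j,*)$ occurs once for each pair in
$H_i\times H_j$. The projection $(i,k,*)$ occurs $h_ih_k$ times, since each
row of $L$ misses $t-|D|=h_k$ symbols, and $(k,k,*)$ occurs $h_k^2$ times.
The same counts hold with the roles of rows, columns and symbols permuted.
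Hence $O$ is an outline square associated to $P$.

\medskip\noindent\emph{The trades.}
Fix $i<k$ and put $g=h_i$. Adding a constant to all three coordinates
preserves $L$, so in describing the trades for $H_i$ we may number $\Z_t$ so
that $H_i=[g]$. A cell $(x,y)\in[g]^2$ with $y-x$ even holds
$(x+y)/2\in[g]$, and so already contributes $(i,i,i)$ to $O$. To correct the
other cells, for each pair $1\le a<b\le g$ with $b-a$ odd consider
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c}
\text{cell}&\text{row }x&\text{column }y&\text{symbol }f(x+y)\\\hline
A&g+1-b&g+1-a&f(2g+2-a-b)\\
B&a&2g+1-b&g-(b-a-1)/2\\
C&1-a&b&(b-a+1)/2\\
E&1-a&2g+1-b&f(2g+2-a-b)
\end{array}
\]
In each case $0<y-x<2g$, so both $(x,y)$ and its transpose $(y,x)$ are filled
in $L$ with the symbol shown. The symbols in $B$ and $C$ lie in $[g]$, and
those in $A$ and $E$ agree. Therefore, for some $p,q,w<k$, the cells
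$A,B,C,E$ contribute to $O$ the triples
\[
(i,i,w),\quad(i,q,i),\quad(p,i,i),\quad(p,q,w).
\]
Replace these by
\[
(i,i,i),\quad(i,q,w),\quad(p,i,w),\quad(p,q,i).
\]
The two lists have the same multiset of projections, whether or not
$i,p,q,w$ are distinct, so we still have an outline square. Make the
transposed trade on the four transposed cells as well.

\medskip\noindent\emph{No cell is used twice.}
Write a filled cell as $(x,y)$ with $y-x\in D$, and let its \emph{span} be
the arc of $\Z_t$ given by the integers between $x$ and $y$ inclusive. This
depends only on the cell. The span of $A$ lies in $H_i$. The spans of $C$ and
$E$ overhang $H_i$ on the left by $a$ points, and they contain the $b>a$
points $1,\dots,b$ of $H_i$. The spans of $B$ and $E$ overhang $H_i$ on the
right by $g+1-b$ points, and they contain the $g+1-a>g+1-b$ points
$a,\dots,g$ of $H_i$. There are no other overhangs.

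So if the span of a traded cell is cut at the boundaries between the arcs,
its unique longest piece lies in $H_i$. The cell therefore determines $i$.
Its overhangs (none, right, left or both) then determine whether it has type
$A$, $B$, $C$ or $E$, the sign of $y-x$ determines whether it is transposed,
and its coordinates determine $a$ and $b$. Thus all the trades, for all
$i<k$, can be made simultaneously.

\medskip
Finally, a cell of $H_i\times H_i$ has its span inside $H_i$, so it can be
traded only as a cell of type $A$ for $H_i$. The cells of type $A$ and their
transposes are exactly the cells of $[g]^2$ with odd difference, and each now
contributes $(i,i,i)$. The cells of $[g]^2$ with even difference are
untouched, as are the copies of $(k,k,k)$. The new outline square therefore
respects $P$, and Corollary~\ref{cor:outline} applies.
\end{proof}

\section{Frequency arrays}\label{sec:freq}

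When $n<6h_1$ we argue by induction, increasing all of the largest parts by
one. The triples to be added are described by a frequency array, a notion due
to Kemp and Lefevre \cite{KLrat}.

\begin{definition}
A \emph{frequency array} is a $k\times k$ matrix $F$ of non-negative
integers. An \emph{outline array} for $F$ is a multiset of triples from
$[k]^3$ in which, for all $i,j\in[k]$, each of $(i,j,*)$, $(i,*,j)$ and
$(*,i,j)$ is a projection of exactly $F(i,j)$ triples.
\end{definition}

The next lemma and its use in the induction follow
\cite[Lemma~3.5 and Theorem~3.6]{KL}. Because of Theorem~\ref{thm:circ}, we
need it only when the number $m$ of largest parts is $3$, $4$ or $5$. There
is a field of each of these orders, so the classical prolongation of a latin
square along transversals proves it directly.

\begin{lemma}\label{lem:add}
Let $m\in\{3,4,5\}$ and $k\ge m$, and let $c,h_{m+1},\dots,h_k$ be positive
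integers with $\sum_{j>m}h_j\le(m-1)c$. Then the frequency array
\[
F(i,j)=\begin{cases}
c&\text{if $i,j\le m$,}\\
h_j&\text{if $i\le m<j$,}\\
h_i&\text{if $j\le m<i$,}\\
0&\text{if $i,j>m$}
\end{cases}
\]
has an outline array containing $c$ copies of $(i,i,i)$ for every $i\in[m]$.
\end{lemma}
\begin{proof}
Identify $[m]$ with the field $\mathbb F_m$, choose
$\omega\in\mathbb F_m\setminus\{0,1\}$, and for $d\in\mathbb F_m$ put
\[
T_d=\{(x,\,x+d,\,x+\omega d)\mid x\in\mathbb F_m\}.
\]
Any two coordinates of such a triple determine $x$ and $d$, so the sets $T_d$
together form a latin square. Each $T_d$ uses every row, column and symbol
once, and $T_0$ consists of the triples $(x,x,x)$.

Take $c$ copies of every $T_d$. Of the $(m-1)c$ copies with $d\ne0$, allot
$h_j$ to each $j>m$, using no copy twice. In each copy allotted to $j$,
replace every triple $(x,y,z)$ by the three triples
\[
(x,y,j),\quad(x,j,z),\quad(j,y,z).
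\]
Every projection with both entries in $[m]$ still occurs $c$ times. Every
projection with one entry in $[m]$ and the other equal to $j$ occurs once for
each of the $h_j$ copies allotted to $j$. No projection has two entries
greater than $m$, and the copies of $T_0$ are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P=(h_1\dots h_k)$ and $n=\sum_{i=1}^k h_i$. We use induction on $h=h_1$.
If $n\ge6h$, then Theorem~\ref{thm:circ} applies. Otherwise the number $m$ of
parts equal to $h$ is $3$, $4$ or $5$, and
\[
\sum_{j>m}h_j=n-mh\le3h-1\le2(2h-1)\le(m-1)(2h-1).
\]
Let $O$ be the outline array given by Lemma~\ref{lem:add} with $c=2h-1$.

If $h=1$, then $m=k$ and $O$ is itself an outline square respecting $P$. If
$h>1$, then the three largest parts of $P'=((h-1)^mh_{m+1}\dots h_k)$ are
equal to $h-1$. By induction and Corollary~\ref{cor:outline}, some outline
square $O'$ respects $P'$. Since
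\[
(h-1)^2+(2h-1)=h^2\qquad\text{and}\qquad(h-1)h_j+h_j=hh_j,
\]
the multiset sum of $O'$ and $O$ is an outline square respecting $P$. In both
cases Corollary~\ref{cor:outline} gives a realization of $P$.
\end{proof}

Theorem~\ref{thm:circ} also reaches beyond Theorem~\ref{thm:main}, since it
realizes every partition with $n\ge6h_1-1$, even if all the parts are
distinct. The factor $6$ cannot be replaced by any constant below $4$.
Indeed, Heinrich \cite{Hei4} showed that an $\RP(h_1h_2h_3h_4)$ requires
$h_1=h_2=h_3$ or $h_2=h_3=h_4$, so for $h\ge2$ the partition of $4h-2$ with
parts $h,h,h-1,h-1$ has no realization. We leave the best constant open.

\end{document}
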